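# Parallel mean curvature surfaces in $\mathbb{C}P^n$ and $\mathbb{C}H^n$ beyond complex dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct complete surfaces with parallel mean curvature vector that are full in $\mathbb{C}H^3$ and are not totally real. In non-flat complex space forms of every dimension, we classify the non-totally real surfaces with parallel mean curvature vector that have a continuous symmetry or a constant Kaehler angle.

## 1. Introduction

By Chen [1] and Yau [13], a surface with non-zero parallel mean curvature vector $H$ in a real space form is minimal in an umbilical hypersurface, or has constant mean curvature in a three-dimensional umbilical submanifold. In a complex space form $\overline M^n[4\rho]$ of holomorphic sectional curvature $4\rho\neq0$, a counterpart is known only for $n=2$, through the work of Ogata [12], Kenmotsu and Zhou [9], Hirakawa [6] and Kenmotsu [7, 8]. In that dimension all parallel mean curvature tori are totally real [7]. Surfaces that are not totally real exist only when $4\rho=-3|H|^2$, and their fundamental forms depend on a single variable [8].

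For $n\ge3$, Fetcu [5] found a holomorphic quadratic differential and reduced the non-totally real case to $n\le5$; see also Ferreira and Tribuzy [4]. To our knowledge, every non-totally real example found so far lies in $\mathbb{C}H^2$. This suggests that the two-dimensional list might be the full answer.

We show that it is not. Theorem 3.1 gives complete parallel mean curvature surfaces that are full in $\mathbb{C}H^3$ and are not totally real. They are minimal in Montiel's tube with two principal curvatures [10].

We then prove two classification theorems, valid for every $n$. Theorem 4.6 states that a non-totally real parallel mean curvature surface with a continuous symmetry satisfies $4\rho=-3|H|^2$, and either lies in $\mathbb{C}H^2$ or is one of the new surfaces. The same holds without a symmetry assumption if the tangential part of $JH$ is a principal direction of $A_H$ and Fetcu's differential is non-zero. Consequently, the conclusion of [7] that tori are totally real holds for these two classes in all dimensions (Theorem 4.7). Theorem 5.2 states that the only non-totally real example with constant Kaehler angle is Chen's slant surface [2]. This was known for $n=2$ [2, 6], and a non-existence result for spheres is in [5].

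We do not prove that every non-totally real parallel mean curvature surface has a continuous symmetry. The classification without further hypotheses, even for tori, is therefore not settled here.

As in [7, 9], we reduce the structure equations to ordinary differential equations. We then study their solutions at complex singular points. A new tool is a holomorphic quartic differential, which exists on every parallel mean curvature surface (Lemma 2.1).

## 2. Preliminaries

Let $x:M\to\overline M^n[4\rho]$, $\rho\ne0$, be an immersion of a connected surface with non-zero parallel mean curvature vector. Except in Section 3 and in the statements of the theorems, we scale the metric so that $|H|=1$. Put $\omega(X,Y)=\langle JX,Y\rangle$, and extend all tensors complex linearly. The ambient curvature is
$$\bar R(X,Y)W=\rho\{\langle Y,W\rangle X-\langle X,W\rangle Y+\omega(Y,W)JX-\omega(X,W)JY-2\omega(X,Y)JW\}.$$

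Let $z=u+iv$ be an isothermal coordinate, and let $\sigma$ be the second fundamental form. Put $Z=x_z$, $g=\langle Z,\bar Z\rangle$ and $\Sigma=\sigma(Z,Z)$. Let $c$ be the cosine of the Kaehler angle, so that $\omega(Z,\bar Z)=igc$. The surface is totally real if $c\equiv0$. Define
$$t=\omega(Z,H),\quad q=\langle\Sigma,H\rangle,\quad \gamma=\omega(\Sigma,Z),\quad s=\omega(\Sigma,H),\quad p=\omega(\Sigma,\bar Z)/g,\quad P=\langle\Sigma,\Sigma\rangle .$$
A hat denotes the conjugate divided by a power of $g$:
$$\hat Z=\bar Z/g,\quad \hat t=\bar t/g,\quad\hat p=\bar p/g,\quad\hat\Sigma=\bar\Sigma/g^2,\quad\hat q=\bar q/g^2,\quad\hat s=\bar s/g^2 .$$
We also put
$$k=\tfrac32\rho,\quad C=c^2,\quad V=1-3C,\quad \delta=1-C-2t\hat t,\quad \Psi=cs-i\hat t\gamma+itp .$$

With $D=g^{-1}\nabla_{\bar z}$, we have $DZ=H$, $D\hat Z=\hat\Sigma$ and $DH=-\hat Z-\hat qZ$. Since $\omega$ is parallel,
$$Dt=-ic,\qquad t_z-tg_z/g=s-iqc,\qquad ic_z=p+t. \tag{2.1}$$
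By conjugation, $D\hat t=\hat s+i\hat qc$ and $Dc=i(\hat p+\hat t)$.

Let $K$ be the Gaussian curvature. Commuting derivatives of $Z$ gives the Gauss and Codazzi equations
$$D\Sigma=(K-1-\rho)Z-q\hat Z+3i\rho cJZ. \tag{2.2}$$
Their $\hat Z$- and $H$-products are
$$N:=\langle\Sigma,\hat\Sigma\rangle=1+\rho+3\rho C-K,\qquad Dq=3i\rho ct .$$
Commuting derivatives of $H$ gives the Ricci equation
$$q\hat\Sigma-\hat q\Sigma=-3i\rho c(\hat tZ+t\hat Z)+\rho J(\hat tZ-t\hat Z-2icH). \tag{2.3}$$
Pairing (2.3) with $Z$, $H$ and $\Sigma$, we obtain
$$q\hat p-\hat q\gamma=\rho Vt,\qquad q\hat s-\hat qs=2i\rho c(1-3t\hat t),\qquad \hat qP=qN+i\rho(\Psi-3cs), \tag{2.4}$$
and also $q\,\omega(\Sigma,\hat\Sigma)=-3i\rho c(\hat t\gamma+tp)-2i\rho cq$. Then (2.2) yields
$$D\gamma=s+iqc,\qquad DP=-6i\rho c\gamma,\qquad Ds=(K-1-\rho)t-q\hat t-p-\hat q\gamma, \tag{2.5}$$
$$qDp=ic\{q(K-1-6\rho)-3\rho(\hat t\gamma+tp)\}. \tag{2.6}$$

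The equations for $Dx_z$ and $D\nabla_zH$ form an analytic elliptic system for $(x,H)$. Hence $x$ is real analytic [11]. If $c\not\equiv0$, then $c$, $t$ and $q$ are all non-zero on an open dense set.

**Lemma 2.1.** *Put*
$$Q=q+kt^2,\qquad \Omega=P+6iq\Psi-6q^2+6\rho\gamma t .$$
*Then $Q\,dz^2$ and $\Omega\,dz^4$ are holomorphic.*

*Proof.* The first form is the one in [5], and $DQ=0$ is immediate. By (2.1), (2.5) and (2.6),
$$qD\Psi=iq(\hat ps-\hat s\gamma)+5\rho cqt+3\rho ct(\hat t\gamma+tp).$$
By (2.4), $q(\hat ps-\hat s\gamma)=\rho Vts-2i\rho c(1-3t\hat t)\gamma$. Therefore
$$D(q\Psi)=i\rho ts+2\rho c\gamma+5\rho cqt .$$
We also have $DP=-6i\rho c\gamma$, $Dq^2=6i\rho cqt$ and $D(\gamma t)=ts+iqct-ic\gamma$. These four formulas give $D\Omega=0$. ∎

Let $E=TM\oplus\mathbb RH$ and $\mathcal V=E+JE$. The Hermitian Gram determinant of an orthonormal basis of $E$ is $\delta$. So $\delta\geq0$, and $\mathcal V$ has complex rank three where $\delta>0$ and two where $\delta=0$.

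**Lemma 2.2.** (1) *If $\delta\equiv0$ and $c\not\equiv0$, then $x$ lies in a totally geodesic $\overline M^2[4\rho]$.*

(2) *Suppose that two immersions have the same $\rho$, $g$, $t$ and $q\ne0$, and that the first lies in a totally geodesic complex submanifold with tangent bundle $\mathcal V$. Then they are locally congruent.*

*Proof.* (1) There is a local section $X$ of $E$ with $JX\in E$ and with non-zero tangential part. Differentiate the relation $JX\in E$ with respect to $z$. This shows that $J\Sigma$ is a multiple of $\Sigma$ modulo $\mathcal V$. By (2.3), $\Sigma/q$ is real modulo $\mathcal V$. As $J$ has no real eigenvector, $\Sigma$ belongs to the complexification of $\mathcal V$. Thus $\mathcal V$ is parallel, and the assertion follows from [3].

(2) By the formulas above, $g,t,q$ determine all inner products and all $\omega$-products among $Z,\bar Z,H,\Sigma,\bar\Sigma$. The Gram matrices of the two immersions agree. Hence the linear relation expressing $\Sigma$ in terms of $E+JE$ holds for both. So the bundles $\mathcal V$ are identified by a parallel complex linear isometry that intertwines the differentials. The uniqueness theorem for maps into homogeneous spaces [3] gives the congruence. ∎

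## 3. New surfaces in $\mathbb{C}H^3$

We regard $\mathbb{C}H^3[-4]$ as $\{f\in\mathbb C^{3,1}:\langle f,f\rangle=-1\}/S^1$. Here $\mathbb C^{3,1}$ is the complexification of $\mathbb R^{3,1}$, and $\langle\,,\rangle$ is the real part of its Hermitian form.

Fix a unit spacelike vector $\eta\in\mathbb R^{3,1}$, and let $\mathbb H^2\subset\eta^\perp$ be the hyperbolic plane. Take a non-zero $e\in\eta^\perp$ with $\langle e,e\rangle=\varepsilon\in\{1,0,-1\}$. On $\mathbb H^2$, put
$$R(\xi)=\langle\xi,e\rangle,\qquad G=9R^2+\varepsilon>0 .$$
Then $\zeta:=-\operatorname{grad}R=-e-R\xi$ has $|\zeta|^2=R^2+\varepsilon$.

Let $\xi(l)$ be a geodesic of the conformal metric $G\,ds^2_{\mathbb H^2}$, parametrized by hyperbolic arc length. The isometries of $\mathbb H^2$ that fix $e$ give a Clairaut integral $L$, for which
$$R_l^2=R^2+\varepsilon-L^2/G . \tag{3.1}$$
Define $X\in\mathfrak{so}(3,1)$ by $XW=\langle W,e\rangle\eta-\langle W,\eta\rangle e$, and set
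$$x_{\varepsilon,L}(l,v)=\Big[\exp(vX)\Big(\sqrt{\tfrac32}\,\xi(l)+i\sqrt{\tfrac12}\,\eta\Big)\Big].$$
We exclude the single case $\varepsilon=1$, $R\equiv0$. Then $R$ is non-constant along $\xi$. The image lies in the tube of radius $\frac12\log(2+\sqrt3)$ about $\mathbb RH^3$.

**Theorem 3.1.** *The immersion $x_{\varepsilon,L}$ has parallel mean curvature vector with $|H|^2=4/3$, and it is not totally real. If $L\ne0$, it is a complete immersion of $\mathbb R^2$ with unbounded image, and it lies in no proper totally geodesic submanifold of $\mathbb{C}H^3[-4]$. For $\varepsilon=\pm1$, different pairs $(\varepsilon,|L|)$ give non-congruent surfaces.*

*Proof.* It suffices to compute at $v=0$. Put $a=\sqrt{3/2}$, $b=\sqrt{1/2}$, $f=a\xi+ib\eta$ and $\nu=b\xi+ia\eta$. We have $X\xi=R\eta$ and $X\eta=R\xi+\zeta$, so $\langle f_v,if\rangle=-\sqrt3R$. The horizontal derivative in the $v$-direction is therefore $\partial_v-\sqrt3\,iR$. The horizontal lifts of the coordinate vectors are
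$$x_l=a\xi_l,\qquad x_v=2aR\eta-2ibR\xi+ib\zeta .$$
The induced metric is $\frac32dl^2+\frac12G\,dv^2$, and $\nu$ is a unit normal. Moreover,
$$\nu_l=x_l/\sqrt3,\qquad \nu_v-\sqrt3\,iR\nu=4bR\eta+ia\zeta=\sqrt3\,x_v+2R\,if .$$
Thus $-\nu$ is parallel in the normal bundle, with principal curvatures $1/\sqrt3$ and $\sqrt3$.

We claim that $H$ is a multiple of $\nu$. Complex conjugation followed by the reflection in $\eta^\perp$ is an isometry that takes $x(l,v)$ to $x(l,-v)$. So at $v=0$ the vector $H$ is tangent to its fixed set. This tangent space is spanned by $\xi_l$, $\nu$ and the unit normal $\mu$ of $\xi$ in $\mathbb H^2$.

For an arbitrary profile curve, the area per unit of $v$ is a constant multiple of $\int\sqrt G\,dl$. As $\xi$ is critical for this integral, the first variation formula gives $\langle H,\mu\rangle=0$. Hence $H=-(2/\sqrt3)\nu$ is parallel.

Next, $\omega(x_l,x_v)=-abR_l$, $\omega(x_l,\nu)=0$ and $\omega(x_v,\nu)=2R$. With (3.1), this gives
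$$c=-\frac{R_l}{\sqrt G},\qquad |(J\nu)^\top|^2=\frac{8R^2}{G},\qquad \delta=1-c^2-|(J\nu)^\top|^2=\frac{L^2}{G^2}.$$
So the surface is not totally real.

Let $L\ne0$. Then $\delta>0$, so the surface lies in no $\mathbb{C}H^2$ and is therefore full. By (3.1), $G$ has a positive lower bound along $\xi$. Hence $\xi$ is defined on $\mathbb R$ and the metric is complete. Also by (3.1), $R$ is unbounded. Since $G/2$ is the squared length of an ambient Killing field, the image is unbounded.

Finally, $1-\frac98|(J\nu)^\top|^2=\varepsilon/G$. This function and $\delta$ determine $\varepsilon=\pm1$ and $|L|$. ∎

After scaling to $|H|=1$, the surface $x_{\varepsilon,L}$ has an isothermal coordinate in which, with $y=2R$,
$$\rho=-\tfrac34,\qquad t=iy,\qquad g=\tfrac94y^2+\varepsilon,\qquad q=-\tfrac g2,\qquad \delta=\frac{L^2}{g^2},\qquad y_u=-2gc. \tag{3.2}$$

## 4. Surfaces with a continuous symmetry

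In this section $c\not\equiv0$, and we assume one of the following.

**(a)** Some Killing field of $\overline M^n[4\rho]$ is tangent to $x$ and does not vanish identically along it.

**(b)** $Q\not\equiv0$, and $(JH)^\top$ is a principal direction of $A_H$ wherever it is non-zero. Equivalently, $Q\not\equiv0$ and $t^2/Q$ is real.

**Lemma 4.1.** *On some open set there is an isothermal coordinate in which $Q$ is constant and $g,t,c$ depend on $u$ only.*

*Proof.* In case (a), choose $z$ so that $\partial_v$ is the Killing field.

In case (b), choose $z$ so that $Q=\pm1$ and $t=iy$ is imaginary. Then $y_{\bar z}=-gc$ is real. So $y$, $q=Q+ky^2$ and $\varpi=-gc$ depend on $u$ only. Put $\ell=\log g$. The first two formulas of (2.4) become
$$\gamma=i\{\varpi_u/2-\varpi\ell_{\bar z}+yg-\rho y(g^2-3\varpi^2)/q\},\qquad qy\,\ell_u=2\varpi(q-q^2/g+3\rho y^2-\rho g).$$
By (2.5), $\gamma_{\bar z}=i(g\varpi-yg_z-2q\varpi)$. The real part of this equation is
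$$(\varpi_u+4\rho yg^2/q)\,\ell_v+2\varpi\,\ell_{uv}=0 .$$
Substituting $\ell_u$, we get
$$\Big\{\varpi_u+\frac{4\rho yg^2}{q}+\frac{4\varpi^2}{qy}\Big(\frac{q^2}{g}-\rho g\Big)\Big\}\ell_v=0 .$$
If the bracket vanishes on an open set, then $g$ satisfies a non-trivial polynomial equation whose coefficients depend on $u$ only. In either case $\ell_v=0$. ∎

Since $t_{\bar z}=-igc$, we have $t=t_0+iy$ with $t_0$ a real constant, and $y_u=-2gc$. We use $y$ as the independent variable and write $'=d/dy$, so that $D=-c\,d/dy$. The functions $t,\bar t,q,\bar q$ are polynomials in $y$, with $q'=-3i\rho t$. Subscripts $R$ and $I$ denote real and imaginary parts. Put
$$\bar qt=B+iA,\qquad \Phi=tg'-ig+2iq,\qquad \Psi_0=\Phi-iq .$$
Here $A=ky^3+\cdots$ is a cubic polynomial, and $B$ has degree at most two. From (2.1) and (2.5),
$$s=c\Psi_0,\quad p=-\tfrac i2gC'-t,\quad \gamma'=-\Phi,\quad P'=6i\rho\gamma .$$
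Also $K=-Cg''-\frac12C'g'$ and $\Phi'=t(g''+6\rho)$.

**Lemma 4.2.** *The following equations hold:*
$$Ag'=gq_R-|q|^2+3\rho g|t|^2-\rho g^2, \tag{4.1}$$
$$\Big(\frac{g^2(q^2\delta)'}{|q|^2}\Big)'=2t^2(g''+6\rho), \tag{4.2}$$
$$C\,\mathcal D=\rho\,\mathcal N, \tag{4.3}$$
*where*
$$\mathcal D=3\rho(3gq_R-2|q|^2-2\rho g^2)-|q|^2g'',\qquad \mathcal N=5gq_R+4|q|^2-2\rho g^2-18t_0B .$$

*Proof.* The second formula of (2.4) reads $\operatorname{Im}(\bar q\Psi_0)=\rho(3g|t|^2-g^2)$, which is (4.1).

Put $\chi=t/q$. The first formula of (2.4) gives $\gamma=(q/\bar q)\Gamma$, where
$$\Gamma=\tfrac i2g^2C'-g\bar t-\rho g^2V\chi .$$
Insert $C=1-2|t|^2/g-\delta$ and use (4.1) to eliminate $\rho g^2$ from the terms free of $\delta$. This gives
$$\gamma=it\Phi-\frac{i\,g^2(q^2\delta)'}{2|q|^2}. \tag{4.4}$$
Now $\gamma'=-\Phi$ yields (4.2).

The equation $\gamma'=-\Phi$ can also be written as
$$\Gamma'-6i\rho\chi_R\Gamma=-\bar q\Phi/q . \tag{4.5}$$
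On the other hand, (2.6) and the first formula of (2.4) give
$$\tfrac12gC''+(g'+3\rho g\chi_I)C'+Cg''=-2-6\rho+6\rho\operatorname{Re}(t\chi)+3\rho^2g|\chi|^2V .$$
Subtract $g$ times this equation from the imaginary part of (4.5). The terms in $C''$ and $C'$ cancel. We use $\chi'=i/q+3i\rho\chi^2$ and $\operatorname{Re}(\bar qt^2)+q_R|t|^2=2t_0B$, together with the following consequence of (4.1):
$$\operatorname{Im}(\bar q\Phi/q)=g-yg'+2\rho gq_R(3|t|^2-g)/|q|^2 .$$
After multiplication by $|q|^2/g$, the difference becomes
$$-C|q|^2g''+\rho(18t_0B-6|q|^2-2gq_R)+V(6\rho^2g|t|^2-2\rho Ag'-\rho gq_R)=0 .$$
Eliminating $Ag'$ by (4.1), we obtain (4.3). ∎

**Lemma 4.3.** *We have $\rho=-3/4$. The function $g$ is algebraic in $y$, and $g\sim\frac94y^2$ on every branch at infinity.*

*Proof.* Suppose that $g$ is transcendental over $\mathbb C(y)$. By (4.1), the field $\mathbb C(y,g)$ is closed under differentiation, and we may compare degrees in $g$. The leading terms are
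$$g'\sim-\frac{\rho g^2}{A},\qquad g''\sim\frac{2\rho^2g^3}{A^2}.$$
So (4.3) gives $C\sim A^2/(|q|^2g)$ and $C'\sim\rho\chi_I$. Hence $\Gamma\sim\rho(\frac i2\chi_I-\chi)g^2$, with a non-zero coefficient. Then $\Gamma'$ has degree three, while the other terms of (4.5) have degree at most two. This is a contradiction, so $g$ is algebraic.

Consider a Puiseux expansion of $g$ at $y=\infty$. If its exponent is greater than two, the term $\rho g^2$ in (4.1) cannot cancel. If it is less than two, $|q|^2$ cannot cancel. Thus $g\sim kfy^2$ for a constant $f$, and (4.1) gives
$$f-1-\rho f^2=0 .$$
The coefficient of $y^4$ in $\mathcal D$ is then $6\rho k^2(f-1-\rho f^2)=0$. The coefficient of $y^4$ in $\mathcal N$ is $3k^2(f+2)$.

Suppose $f\ne-2$. Then (4.3) shows that $C$ is algebraic and grows like $y^\epsilon$ for some $\epsilon>0$. The same holds for $\delta$. The left side of (4.2) then grows like $y^{2+\epsilon}$, while the right side is $O(y^2)$. Therefore $f=-2$, which gives $\rho=-3/4$ and $kf=9/4$. ∎

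We now have $q_R=q_0-\frac98y^2$ and $q_I=Q_I+\frac94t_0y$, where $q_0=Q_R+\frac98t_0^2$. Put
$$w=g-\tfrac94y^2,\qquad h=q_R+\tfrac g2=q_0+\tfrac w2 .$$

**Lemma 4.4.** *The function $w$ is constant, and $h\delta=0$.*

*Proof.* In (4.1), the positive powers of $y$ outside the term $Aw'$ cancel. What remains is
$$Aw'=-r(w),\qquad r(w)=-\tfrac34w^2+(\tfrac94t_0^2-q_0)w+q_0^2+Q_I^2 . \tag{4.6}$$
Substitution gives $\mathcal D=-\frac{27}4gh-|q|^2w''$ and $\mathcal N=9h(g-2|t|^2)+4r(w)$. So (4.3) becomes
$$\tfrac{27}4gh\,\delta=C|q|^2w''+3Aw' . \tag{4.7}$$

Suppose that $w$ is not constant. It is algebraic and $o(y^2)$ at infinity. Since $A\sim-\frac98y^3$, comparing orders in (4.6) gives
$$w=w_0+w_2y^{-2}+o(y^{-2}),\qquad w_2\ne0 .$$

If $\mathcal D\not\equiv0$, then $\delta$ is algebraic. The right side of (4.2) is $2t^2w''=O(y^{-2})$, so $\delta=O(y^{-3})$. If $\mathcal D\equiv0$, then $\mathcal N\equiv0$, and (4.7) also holds with $(C,\delta)$ replaced by $(1-2|t|^2/g,\,0)$.

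In both cases (4.7) holds with $\delta=O(y^{-3})$ and $C\to1/9$. Its left side tends to zero, and its right side tends to $(\frac{27}{32}+\frac{27}4)w_2\neq0$. This contradiction shows that $w$ is constant. Then (4.7) gives $h\delta=0$. ∎

**Lemma 4.5.** *If $\delta\not\equiv0$, then $t=iy$, $q=-g/2$ and $\delta=\lambda/g^2$ for a constant $\lambda>0$.*

*Proof.* By Lemma 4.4, $g=-2q_R$, $g''=9/2$ and $\Phi$ is constant. By (4.2),
$$(q^2\delta)'=a|q|^2/g^2$$
for a constant $a$. We show that $a=0$ by computing $P$ in two ways.

First, (4.4) gives $P'=-6\rho t\Phi+3\rho a$. Hence $P_1:=P-(\Phi^2-2iq\Phi)$ satisfies $P_1'=3\rho a$.

Second, $\bar qP=g^2\{qN+i\rho(\Psi-3cs)\}$ by (2.4), where
$$N=\tfrac14+\tfrac94(yC)',\qquad cs=C\Psi_0,\qquad \Psi=(1-\delta)\Psi_0-\frac{a\bar t}{2g}-\frac{tg\delta'}2 .$$
Let $N_0$ and $V_0$ be the expressions $N$ and $V$ with $\delta$ replaced by zero. By (4.1),
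$$i\rho g^2V_0\Psi_0=\bar q\Psi_0^2-q|\Psi_0|^2,\qquad |q|^2+|\Psi_0|^2=\tfrac52g^2-\tfrac92g|t|^2-9y^2g+\tfrac{81}4y^2|t|^2=g^2N_0 .$$
So the part of $P$ free of $\delta$ is $q^2+\Psi_0^2=\Phi^2-2iq\Phi$. Therefore
$$\bar qP_1=g^2\Big\{-\tfrac94q(y\delta)'-\tfrac{3i}4\Big(2\delta\Psi_0-\frac{a\bar t}{2g}-\frac{tg\delta'}2\Big)\Big\}. \tag{4.8}$$

Suppose $a\ne0$, and continue these identities analytically to $y\to+\infty$. There
$$q\sim-\frac g2,\qquad \Psi_0\sim\frac{ig}2,\qquad \delta\sim\frac{ay}{g^2},\qquad \delta'\sim-\frac{3\delta}y .$$
The two terms in the braces of (4.8) are asymptotic to $-\frac94g\delta$ and $\frac94g\delta$. Thus $P_1=o(y)$, which contradicts $P_1'=3\rho a$.

So $q^2\delta$ is a non-zero constant. As $\delta$ is real, $q/\bar q$ is constant, and its limit at infinity is $1$. Hence $q_I\equiv0$, so $t_0=0$ and $q=-g/2$. ∎

**Theorem 4.6.** *Let $\rho\ne0$, and let $x:M\to\overline M^n[4\rho]$ have non-zero parallel mean curvature vector. Suppose that $x$ is not totally real and satisfies* (a) *or* (b). *Then $4\rho=-3|H|^2$, and one of the following holds.*

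1. *The surface lies in a totally geodesic $\mathbb{C}H^2$, and so belongs to the list of* [8].
2. *The surface is full in a totally geodesic $\mathbb{C}H^3$. Up to scaling and congruence, its lift to the universal cover of $M$ factors through some $x_{\varepsilon,L}$ with $L\ne0$.*

*In particular, no such surface exists in $\mathbb{C}P^n$.*

*Proof.* The relation between $\rho$ and $|H|$ is Lemma 4.3. If $\delta\equiv0$, apply Lemma 2.2 (1).

Otherwise, Lemma 4.5 applies. Multiplying $z$ by a real constant, we may assume $w=\varepsilon\in\{1,0,-1\}$. The data then have the form (3.2), with $L^2=\lambda$. Where $c\ne0$, the function $R=y/2$ satisfies $R^2+\varepsilon>L^2/G$. So a profile curve with the required initial value exists, in either direction of $l$.

By Lemma 2.2 (2), $x$ agrees with $x_{\varepsilon,L}$ on an open set, up to congruence. Both immersions are analytic and $x_{\varepsilon,L}$ is complete, so the local isometry extends to the universal cover of $M$. ∎

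**Theorem 4.7.** *A torus with non-zero parallel mean curvature vector in $\mathbb{C}P^n$ or $\mathbb{C}H^n$ that satisfies* (a) *or* (b) *is totally real.*

*Proof.* Suppose that it is not. Case 1 of Theorem 4.6 is excluded by Theorem 4.4 of [7], which states that such tori in $\overline M^2[4\rho]$ are flat and totally real. In case 2, completeness shows that the torus has the same image as $x_{\varepsilon,L}$, and that image is unbounded. ∎

## 5. Surfaces with constant Kaehler angle

In this section $c$ is a non-zero constant, and no symmetry is assumed. Complex curves are minimal, so $0<C<1$. By (2.1), $p=-t$.

We extend all functions holomorphically in the independent variables $z,\bar z$, and restrict them to a line $z=\text{constant}$. On this line $Q$ and $\Omega$ are constant, and $t$ is a local coordinate. A prime now denotes $d/dt$, so that $D=-ic\,d/dt$ and $q=Q-kt^2$.

Put $U=\hat t\gamma$. From (2.1), (2.4) and (2.5),
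$$s=-ic(\gamma'+q),\qquad \hat q\gamma=-q\hat t-\rho Vt,\qquad q\hat t'=\hat q\gamma'-2\rho(1-3t\hat t). \tag{5.1}$$
It follows that $i\Psi=C(\gamma'+q)+U+t^2$ and
$$qU'=6\rho tU-\rho Vt\gamma'-2\rho\gamma . \tag{5.2}$$
The formulas for $Ds$ and $Dp$ give two expressions for the curvature:
$$K=6\rho C-\frac{C\gamma''}{t}=2+6\rho+\frac{3\rho(U-t^2)}{q}. \tag{5.3}$$

Put $Y=-\hat q\gamma^2=qU+\rho Vt\gamma$. By (2.5), (5.2) and the definition of $\Omega$, the triple $(P,Y,\gamma)$ solves the *linear* system
$$\begin{aligned}P'&=6\rho\gamma,\\ qY'&=3\rho t(Y-\rho Vt\gamma)+\rho(V-2)q\gamma,\\ 6Cq\gamma'&=\Omega-P-6Y-18\rho Ct\gamma-6qt^2+6(1-C)q^2 .\end{aligned} \tag{5.4}$$
The last formula of (2.4) and the second expression in (5.3) give
$$-\hat qP=(1+5\rho-\rho C)q-4\rho t^2+2\rho(U+C\gamma').$$
Using $\Omega$ once more, we obtain the nonlinear relation
$$PY=\gamma^2F,\qquad F=(1+7\rho-3\rho C)q-6\rho t^2+\frac{\rho(\Omega-P-6\rho t\gamma)}{3q}. \tag{5.5}$$

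**Lemma 5.1.** *If $Q\ne0$ on the line, then $\gamma$ is a polynomial in $t$ of degree at most three.*

*Proof.* The finite singular points of (5.4) are the two zeros of $q$. Let $t_*$ be one of them, and put $\tau=t-t_*$, so that $q\sim-3\rho t_*\tau$. The point is regular singular, with exponents $0$ and $\pm m$, where $m=(3C)^{-1/2}>1/2$. Every branch of the solution has a convergent expansion in terms $\tau^a(\log\tau)^j$ with $a$ real, and it satisfies (5.5).

Suppose that a branch of $\gamma$ is not holomorphic at $t_*$. Let $\eta=\text{const}\cdot\tau^a(\log\tau)^j$ be its dominant non-holomorphic term. By the first and third equations of (5.4), the non-holomorphic part of $Y$ is
$$\{3\rho Ct_*(a-1)+o(1)\}\eta .$$
The second equation then gives $3C(a^2-1)=V$, that is, $a=\pm m$.

If $a=-m$, then $\gamma$ is unbounded, $P$ and $Y$ are $O(\gamma)$, and $F$ has the order of $\gamma/\tau$. This contradicts (5.5).

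Hence $a=m$, and $\eta$ is multivalued. A tilde will denote the multivalued part of an expansion. We have $\tilde P=O(\tau\eta)$, $\tilde Y=O(\eta)$ and
$$\tilde F\sim\frac{2\rho\,\eta}{3\tau}.$$
If $\gamma(t_*)\ne0$, then $F=PY/\gamma^2$ gives $\tilde F=O(\eta)$, which is false. So $\gamma(t_*)=0$, and (5.4) gives $Y(t_*)=0$ and $P(t_*)=\Omega$. Three cases remain.

(i) Let $\Omega\ne0$ and $m\ne1$. Then $\tilde Y$ has exactly the order of $\eta$. However, $Y=\gamma^2F/P$ gives $\tilde Y=O(\eta^3/\tau)$ if $m<1$, and $\tilde Y=O(\tau\eta)$ if $m>1$. Both are $o(\eta)$, since $m>1/2$.

(ii) Let $m=1$, or let $m<1$ and $\Omega=0$. Then $\tau=o(\eta)$, and $\gamma^2F$ has the order of $\eta^3/\tau$. If $\Omega=0$, then $P=O(\tau\eta)$. If $m=1$, then $V=0$ and $(qY)'=-2\rho q\gamma$, so $Y=O(\tau\eta)$. In either case $PY=O(\tau\eta)=o(\eta^3/\tau)$, which contradicts (5.5).

(iii) Let $\Omega=0$ and $m>1$. Write $\gamma=\gamma_1\tau+o(\tau)$ and $Y=Y_1\tau+o(\tau)$. By (5.4), $2Y_1=\rho Vt_*\gamma_1$ and $Y_1=3\rho t_*^3$. So $\gamma_1\ne0$. Then $F=PY/\gamma^2$ again gives $\tilde F=O(\eta)$, which is false.

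Thus every branch is holomorphic at both zeros of $q$, and the solution is entire. Infinity is a regular singular point, as one sees with the unknowns $P/t$, $Y/t$, $\gamma$. So the solution is polynomial.

If $d=\deg\gamma>3$, then $\deg PY\le2d+2$, while $\deg\gamma^2F=3d-1>2d+2$. Hence $d\le3$. ∎

**Theorem 5.2.** *Let $\rho\ne0$, and let $x:M\to\overline M^n[4\rho]$ have non-zero parallel mean curvature vector and constant Kaehler angle $\alpha\ne\pi/2$. Then $4\rho=-3|H|^2$ and $\cos^2\alpha=1/9$. The surface is locally congruent, after scaling, to $x_{0,0}$, which is Chen's slant surface in a totally geodesic $\mathbb{C}H^2$.*

*Proof.* Put $b=t\hat t$, a real function on $M$. By (2.1) and (5.1), $b_z=0$ holds if and only if
$$b(\gamma'+2q)=t^2 . \tag{5.6}$$

*Step 1: $Q\equiv0$.* Suppose not. By Lemma 5.1 and (5.3), $\gamma''(0)=0$ and $K$ is constant on each line $z=\text{constant}$. As $K$ is real, it is constant on $M$. Hence $U=t^2+\kappa q$ for a real constant $\kappa$. The terms of degree zero and one in (5.2) now give
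$$\gamma=jt^3+\lambda Qt$$
with real constants $j$ and $\lambda$. The identity $U=\hat t\gamma$ becomes
$$(bj-1+k\kappa)\,t^2=(\kappa-b\lambda)\,Q . \tag{5.7}$$

If the two coefficients in (5.7) do not vanish identically, then $t^2/Q$ is real, and (b) holds. By Section 4, we have $t=iy$, $g=\frac94y^2+w$ and
$$C=\frac19+\frac{8w}{9g}-\frac{\lambda_0}{g^2}$$
for a constant $\lambda_0\ge0$. As $C$ is constant, $w=0$. Then (4.6) gives $q_0=Q_I=0$, so $Q=0$, a contradiction.

Therefore both coefficients vanish. They cannot do so if $j=\lambda=0$, so $b$ is constant. By (5.6), $\lambda=-2$ and $3bj=1+2kb$. By (5.7), $\kappa=-2b$ and $bj=1+2kb$. Hence $j=0$ and $kb=-1/2$.

The second formula of (5.1) now reduces to
$$2|Q|^2/g^2=\tfrac12+\rho V .$$
A non-zero holomorphic quadratic differential of constant length forces $K=0$. But (5.3) gives $K=6\rho C\ne0$. So $Q\equiv0$.

*Step 2: $b$ is constant.* Now $q=-kt^2$ and $\hat q=-k\hat t^2$. Put $\beta=1/b$ and $\theta=t\,d/dt$. By (5.1),
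$$\frac{\gamma}{t^3}=\tfrac23V\beta^2-\beta,\qquad 2V\,\theta\beta=9-(3V+2)\beta . \tag{5.8}$$
Equation (5.3) becomes
$$6\rho C-C(\theta+2)(\theta+3)\big(\tfrac23V\beta^2-\beta\big)=6+6\rho-\tfrac43V\beta . \tag{5.9}$$
If $V=0$, then $\beta$ is constant by (5.8). If $V\ne0$, then (5.8) turns (5.9) into a quadratic equation for $\beta$. Its leading coefficient is $-4C(V+2)/(3V)\ne0$, so $\beta$ is again constant.

*Step 3: identification.* By (5.8), $9b=3V+2$ and $\gamma=jt^3$ with $j$ constant. By (5.6), $\rho=j-1/(3b)$. Substituting these in (5.9) gives
$$6jb=2-2C-6b+\tfrac43V=0 .$$
Thus $j=0$ and $b=\frac23V$. It follows that
$$C=\tfrac19,\qquad b=\tfrac49,\qquad \rho=-\tfrac34,\qquad \delta=0 .$$

By (2.1), $(\log t)_{z\bar z}=gC/b$ is real, so $\arg t$ is harmonic. Choose $z$ so that $t=iy$. Then $y_{\bar z}=-gc$, $g=\frac94y^2$ and $q=-g/2$. These are the data (3.2) with $\varepsilon=L=0$.

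Lemma 2.2 shows that $x$ is locally congruent to $x_{0,0}$ and lies in $\mathbb{C}H^2$. Chen's surface satisfies the hypotheses of the theorem [2, 6], so it is $x_{0,0}$. ∎

**Remark 5.3.** For $n=2$, every non-totally real parallel mean curvature surface satisfies (a) locally, by the classification in [8]. If the same holds for all $n$, then Theorem 4.6 is the complete local classification of the non-totally real surfaces, and every parallel mean curvature torus in $\mathbb{C}P^n$ or $\mathbb{C}H^n$ is totally real. We leave this question open.

## References

[1] B.-Y. Chen, On the surface with parallel mean curvature vector, Indiana Univ. Math. J. 22 (1973), 655–666.

[2] B.-Y. Chen, Special slant surfaces and a basic inequality, Results Math. 33 (1998), 65–78.

[3] J.-H. Eschenburg and R. Tribuzy, Existence and uniqueness of maps into affine homogeneous spaces, Rend. Sem. Mat. Univ. Padova 89 (1993), 11–18.

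[4] M. J. Ferreira and R. Tribuzy, Parallel mean curvature surfaces in symmetric spaces, Ark. Mat. 52 (2014), 93–98.

[5] D. Fetcu, Surfaces with parallel mean curvature vector in complex space forms, J. Differential Geom. 91 (2012), 215–232.

[6] S. Hirakawa, Constant Gaussian curvature surfaces with parallel mean curvature vector in two-dimensional complex space forms, Geom. Dedicata 118 (2006), 229–244.

[7] K. Kenmotsu, Parallel mean curvature tori in $\mathbb{C}P^2$ and $\mathbb{C}H^2$, arXiv:1603.00905.

[8] K. Kenmotsu, Complete parallel mean curvature surfaces in two-dimensional complex space-forms, arXiv:1712.07757.

[9] K. Kenmotsu and D. Zhou, The classification of the surfaces with parallel mean curvature vector in two-dimensional complex space forms, Amer. J. Math. 122 (2000), 295–317; correction by K. Kenmotsu, arXiv:1406.1570.

[10] S. Montiel, Real hypersurfaces of a complex hyperbolic space, J. Math. Soc. Japan 37 (1985), 515–535.

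[11] C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, Amer. J. Math. 80 (1958), 198–218.

[12] T. Ogata, Surfaces with parallel mean curvature vector in $P^2(\mathbb C)$, Kodai Math. J. 18 (1995), 397–407.

[13] S.-T. Yau, Submanifolds with constant mean curvature, I, Amer. J. Math. 96 (1974), 346–366.
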